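\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\z}{\zeta}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Time-dependent tops and the Painlev\'e property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all tops with a fixed point that have the Painlev\'e property when the inertia tensor, the gyrostatic momentum, and the coefficients of a polynomial potential of any degree on the Poisson sphere are arbitrary analytic functions of time. There are four families, which deform the tops of Euler--Zhukovsky, Lagrange, Kowalevski and Clebsch. The first is governed by $P_{VI}$ or $P_{III}$ and the second by $P_V$. The other two have two degrees of freedom and are solved by a Riemann--Hilbert problem. In particular, a heavy top with varying moments of inertia has the Painlev\'e property exactly when it is a Lagrange top or a Kowalevski top whose two equal moments are linear in time.
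\end{abstract}
\maketitle

\section{Introduction}

A differential equation has the Painlev\'e property if its solutions are meromorphic away from fixed singularities. Kowalevski \cite{Kow} found her top by asking for meromorphic solutions. Lyapunov \cite{Lya} then showed that the cases of Euler, Lagrange and Kowalevski are the only heavy tops all of whose solutions are single-valued. For later work on autonomous tops see \cite{Gav,Koz}.

For tops that depend on time there are examples. Levin, Olshanetsky and Zotov \cite{LOZ} wrote $P_{VI}$ as a non-autonomous free gyrostat. Dullin \cite{Dul} obtained $P_V$ from a symmetric top in a quadratic potential with exponential coefficients, and the degenerate $P_V$ from a Lagrange top whose moment of inertia is linear in time. Burov \cite{Bur} gave conditions under which a variable body reduces to an autonomous one. We know of no analogue of the theorem of Kowalevski and Lyapunov in this setting.

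In this paper we prove such a theorem. We assume no symmetry of the body or of the potential, and no particular form of the time dependence. The two theorems of \cite{Dul} belong to one of four families, and the gyrostat of \cite{LOZ} corresponds to another. The remaining two families are time-dependent Kowalevski and Clebsch tops, which we have not found in the literature. Every other top has branching solutions.

Sections 2 and 3 describe the system and state the result. Sections 4 and 5 show that the list is complete. The main tool there is the residue of the action at a movable pole, which turns out to be constant. The last two sections show that all solutions of the listed tops are meromorphic.

\section{The time-dependent top}

Let $M$ be the angular momentum and $\gamma$ a unit vector fixed in space, both written in a frame attached to the body. The Hamiltonian and the equations of motion are
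\begin{equation}\label{top}
\begin{gathered}
H=\tfrac12 M\cdot AM+k\cdot M+U(\gamma,t),\qquad \omega=AM+k,\\
\dot M=M\times\omega+\gamma\times\nabla U,\qquad \dot\gamma=\gamma\times\omega,\qquad \gamma\cdot\gamma=1 .
\end{gathered}
\end{equation}
Here $A(t)$ is the inverse inertia tensor, which is symmetric and positive definite with eigenvalues $a_i=1/I_i$. The vector $k(t)$ accounts for gyrostatic momentum, and $U$ is a polynomial in $\gamma$. All coefficients are real analytic on an interval $J$, which we shrink whenever convenient. Solutions are complex.

Multiples of $\gamma\cdot\gamma-1$ and functions of $t$ can be dropped from $U$. Hence we may write $U=U_1+\dots+U_n$, where $U_j$ is homogeneous of degree $j$ and $U_n$ is not divisible by $\gamma\cdot\gamma$. We put $U_1=\chi\cdot\gamma$ and $U_2=\frac12\gamma\cdot B\gamma$, and $n=0$ means $U=0$.

Write $\hat x y=x\times y$ and $x_\pm=x_1\pm ix_2$, so that
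\[
(x\times y)_\pm=\pm i(x_3y_\pm-x_\pm y_3),\qquad (x\times y)_3=\tfrac i2(x_+y_--x_-y_+).
\]
A change of frame $R(t)\in SO(3)$ with $\dot R=R\hat o$ preserves the form of \eqref{top}. It replaces $A$ by $R^TAR$ and $k$ by $R^Tk+o$. In particular $A$ can be taken diagonal. If $a_1=a_2$ we can also arrange $k_3=0$, and if $A$ is scalar we can arrange $k=0$. A change of time multiplies $H$ by a function of $t$. A dot always refers to the time variable in use.

Below $(i,j,l)$ is a cyclic permutation of $(1,2,3)$ and $\Delta_i=(a_i-a_j)(a_i-a_l)$. When the $a_i$ are distinct, the equation $m\times Am=-m$ has four non-zero solutions. They differ by changing two signs and satisfy
\begin{equation}\label{m}
m_i^2=-1/\Delta_i,\qquad m\cdot m=m\cdot Am=0,\qquad Am\cdot Am=-1 .
\end{equation}

We parametrise the conic $\gamma\cdot\gamma=0$ by the vector $v(q)$ with $v_+=q^2$, $v_-=1$, $v_3=-iq$. Then
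\[
v\times v'=v,\quad v\times v''=v',\quad v'\times v''=v'',\quad v\cdot v''=1,\quad v'\cdot v'=-1,
\]
and the other scalar products vanish. Complex rotations act on $q$ as M\"obius transformations. Put
\begin{equation}\label{chart}
M=p\,v(q)+\lambda\, v'(q),\qquad \lambda^2=-M\cdot M .
\end{equation}
Taking scalar products of the equations of motion with $v,v',v''$ gives two facts. If $U=0$, the equation for $M$ holds when $\lambda$ is constant and $\dot q=\partial_pH$, $\dot p=-\partial_qH$. On the invariant set $\gamma\cdot\gamma=M\cdot\gamma=0$, where $\gamma=\rho\,v(q)$, the equations for any $U$ are canonical in the pairs $(q,p)$ and $(-\log\rho,\lambda)$.

\section{The classification}

Let $D$ be a complex disc, centred at a point of $J$, in which the coefficients are holomorphic. The top has the \emph{Painlev\'e property} in $D$ if every local solution extends meromorphically to $D$. It is \emph{unbranched} in $D$ if every solution that can be continued holomorphically along a closed path in $D$ returns to its initial value.

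\begin{theorem}\label{main}
The following are equivalent for the top \eqref{top}.
\begin{enumerate}
\item[(i)] It is unbranched in some disc $D$.
\item[(ii)] It has the Painlev\'e property in some disc $D$.
\item[(iii)] On a subinterval of $J$, in a suitable frame with $A$ diagonal, it belongs to one of the following families, where $\kappa\in\mathbb R$ and $\beta\in\C$ are constants.
\end{enumerate}
\begin{itemize}
\item[(E)] $U=0$, and either

{\rm(E1)} the $a_i$ are distinct, and $\sum_i\dot a_i/\Delta_i$ and each $k_i^2/\Delta_i$ are constant, or

{\rm(E2)} $a_1=a_2\ne a_3$, $k_3=0$, $k_+\neq0$ and $\dot k_+=\beta(a_3-a_1)k_+$.

\item[(L)] $I_1=I_2$, $k=0$, $U=\chi_3\gamma_3+\frac12b\gamma_3^2$, and
\[
\tfrac{d}{dt}(I_1\chi_3)=\kappa\chi_3,\qquad \tfrac{d}{dt}(I_1b)=2\kappa b .
\]
\item[(K)] $I_1=I_2=2I_3$, $k=0$, $U=\chi_1\gamma_1+\chi_2\gamma_2$, and
\[
\tfrac{d}{dt}(I_1\chi_+)=\beta\chi_+ .
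\]
\item[(C)] $k=0$, $U=\frac12\sum b_i\gamma_i^2$ with distinct $b_i$, and $d_i=I_i(b_j-b_l)$ satisfy
\[
d_1+d_2+d_3=0,\qquad \dot d_i=\kappa(b_j-b_l).
\]
\end{itemize}
\end{theorem}

Clearly (ii) implies (i). We prove that (i) implies (iii) in Sections 4 and 5, and that (iii) implies (ii) in Sections 6 and 7.

Theorem 1 of \cite{Dul} treats (L) with constant $I_1$. Theorem 2 of \cite{Dul} treats (L) with $b=0$ and constant $\chi_3$. In (K) the imaginary part of $\beta$ can be traded for a gyrostatic term $k_3$ by rotating the frame.

An asymmetric example is a body with $I_i=c_i+t$ for distinct constants $c_i$, and $k=0$. Without potential it lies in (E1). In Brun's potential $U=\frac\nu2\sum I_i\gamma_i^2$ with constant $\nu\ne0$ it lies in (C). For the ordinary heavy top the result is as follows.

\begin{theorem}\label{heavy}
Let $A=\diag(1/I_i(t))$, $k=0$ and $U=\chi\cdot\gamma$ with constant $\chi\neq0$. The top has the Painlev\'e property if and only if, after a constant rotation of the frame, $I_1=I_2=c_0+\kappa t$ and either
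\[
\chi_1=\chi_2=0\ \text{ with $I_3(t)$ arbitrary},\qquad\text{or}\qquad \chi_3=0\ \text{ and }\ I_3=\tfrac12I_1 .
\]
In the second case, for $\kappa\ne0$, every solution is a meromorphic function of $\log(c_0+\kappa t)$ on all of $\C$.
\end{theorem}

\begin{proof}
Only (L) and (K) have $n=1$. Two frames with $k=0$ differ by a constant rotation, so $\chi$ is also constant in the frame of Theorem~\ref{main}. In both families the condition then says that $\dot I_1$ is constant. The last statement is proved in Section 7.
\end{proof}

\section{Branching in frozen time}

We use Painlev\'e's $\alpha$-method in the following form. Suppose that a family of solutions along a closed path depends holomorphically on $\ve$ and closes up for $\ve\ne0$. Then it closes up at $\ve=0$, and so do its derivatives with respect to $\ve$.

Assume (i) and $n\geq1$. For real $t_0$ substitute $t=t_0+\ve^ns$, $M\to M/\ve^n$, $\gamma\to\gamma/\ve^2$. The constraint becomes $\gamma\cdot\gamma=\ve^4$. Hence the autonomous system
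\begin{equation}\label{frozen}
H_0=\tfrac12M\cdot AM+U_n(\gamma),\qquad \gamma\cdot\gamma=0,\quad\gamma\ne0,
\end{equation}
with coefficients taken at $t_0$, is unbranched in the whole $s$-plane.

\begin{proposition}\label{prop}
If \eqref{frozen} is unbranched then $n\le2$. Moreover, in suitable principal axes and modulo $\gamma\cdot\gamma$, one of the following holds.
\begin{enumerate}
\item[(a)] The $a_i$ are distinct, and either $n=1$ or $B=\nu A^{-1}$.
\item[(b)] $a_1=a_2$ and $U_n$ is a multiple of $\gamma_3^n$.
\item[(c)] $A$ is scalar, $n=2$, and $B$ has distinct eigenvalues.
\item[(d)] $a_3=2a_1=2a_2$, $n=1$ and $\chi_3=0$.
\end{enumerate}
\end{proposition}

The proof detects branching through variational equations and residues, as in \cite{Lya,Koz}. The sum of residues in Step 1 is of the kind used for homogeneous potentials in \cite{MP}.

\begin{proof}
\emph{Step 1: two equal moments.} Scale time so that $A=\diag(1,1,1+c)$ with $c>-1$. Restrict to $M\cdot\gamma=0$ and put $z=\gamma_3$. Then $\gamma_\pm=izq^{\pm1}$ and $U_n=z^nG(q)$, where $G=\sum_{|j|\le e}G_jq^j$ and $e\le n$. Since $U_n$ is real, we can take both $G_e$ and $G_{-e}$ non-zero. We have $H_0=-\frac12\lambda^2-\frac c2(qp+\lambda)^2+z^nG$, and with $\vartheta=q\,d/dq$ Hamilton's equations give
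\begin{equation}\label{toda}
\frac{d^2\log z}{ds^2}=nz^nG,\qquad \frac{d^2\log q}{ds^2}=cz^n\,\vartheta G .
\end{equation}
If $G(q_0)\ne0$ and $c\,\vartheta G(q_0)=0$, there is a solution with $q=q_0$ and $z^nG=2/(ns)^2$. It branches unless $n\le2$. When $c=0$ or $e=0$ such a $q_0$ exists, and we obtain (b) or (c).

Now let $c\ne0$ and $e>0$. Let $q_0$ be a zero of $\vartheta G$ with $G(q_0)\ne0$. The linearised equation for $y=\log(q/q_0)$ is
\[
\ddot y=\sigma y/s^2,\qquad \sigma=\frac{2c}{n^2}\frac{\vartheta^2G}{G}(q_0).
\]
Its solutions are single-valued, so $\sigma=j(j+1)\geq0$ for an integer $j$.

Suppose that $\sigma=0$. Then $\vartheta G/G=Cy^r+\dots$ with $C\ne0$ and $r\ge2$. For the solutions $y=\ve(1+s)+O(\ve^2)$, the coefficient of $\ve^r$ in $\ddot y$ is $2cC(1+s)^r/(ns)^2$. It has a non-zero residue, so $\dot y$ branches. Therefore $\sigma>0$ at every such $q_0$.

The form $G\,dq/(q\,\vartheta G)$ has residue $2c/(n^2\sigma)$ at each $q_0$, residue $-1/e$ at both $0$ and $\infty$, and no other poles. The residues sum to zero, so $c>0$.

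Next substitute $z\to\ve^ez$ and $q\to q/\ve^n$. In the limit, $G$ is replaced by $G_eq^e$ in \eqref{toda}. This system has a solution
\[
z\propto s^{-2n/N},\qquad q\propto s^{-2ce/N},\qquad N=n^2+ce^2 .
\]
The exponent $2n/N$ must be an integer, and $0<2n/N<2/n$. This forces $n=e=c=1$. In the scaled variables the second derivative of $\log(z/q)$ is then $\ve G_0z+O(\ve^2)$, with $z\propto 1/s$ at $\ve=0$. Its residue must vanish, so $\chi_3=G_0=0$. This is (d).

\emph{Step 2: distinct moments, $n=2$.} Take $m$ from \eqref{m} and put $\omega_0=Am$. Let $m^*$ be the null vector with $m^*\cdot\omega_0=0$ and $m^*\cdot m=1$. Then $m^*\times\omega_0=m^*$ and $m\times m^*=-\omega_0$. Substitute $\gamma\to\ve\gamma$. At $\ve=0$ there is the solution
\[
M=m/s,\qquad \gamma=m/s-\omega_0+\tfrac12 s\,m^*,
\]
for which $\gamma\cdot\gamma=0$ and $M\times\gamma=m/s-\frac12\omega_0$. For all $\ve$ we have
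\[
\tfrac{d}{ds}(M\cdot M)=2\ve^2(M\times\gamma)\cdot B\gamma .
\]
At order $\ve^2$ the residue of the right side is $-3\,m\cdot BAm$, and it must vanish for all four $m$. This gives $B_{ij}(a_i+a_j)=0$ for $i\neq j$, and $\sum B_{ii}a_i/\Delta_i=0$. So $B$ is diagonal and lies in a plane, which contains the identity and $A^{-1}$. This is (a).

\emph{Step 3: distinct moments, $n\ge3$.} Put $P=v\cdot Av$ and $Q=v\cdot(\adj A)v$. Each has four simple zeros on the conic, given by $\gamma_i^2\propto1/\Delta_i$ and by $\gamma_i^2\propto a_i/\Delta_i$ respectively. The eight points are distinct. Define
\[
F=\frac QP,\qquad \Phi=\frac{U_n(v)P^{1-n/2}}{Q},\qquad r=\rho\sqrt P,\qquad dy=\frac{dq}{\sqrt P}.
\]
Then $\Phi^2$ is a rational function on the conic. Since $v\times v'=v$, we have $P\,v'\cdot Av'-(v\cdot Av')^2=Q$. On $M\cdot\gamma=0$, completing the square in $p$ therefore gives
\[
H_0=\tfrac12p_y^2+F\,(\tfrac12\lambda^2+r^n\Phi),
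\]
with canonical pairs $(y,p_y)$ and $(-\log r,\lambda)$. Put $\mu=F\lambda=-\dot r/r$. On the level $H_0=0$ the equations become
\begin{equation}\label{ymu}
\dot\mu=\frac{F_y}{F}\dot y\mu-\frac n2(\mu^2+F\dot y^2),\qquad
\ddot y=\frac{F_y}{2F}\dot y^2+\frac{\Phi_y}{2F\Phi}(\mu^2+F\dot y^2).
\end{equation}
All initial values with $\mu^2+F\dot y^2\neq0$ occur. Consider a point of the conic where $\Phi\ne0,\infty$, and let $y=0$ there. Each of the following situations leads to branching.
\begin{itemize}
\item $PQ\ne0$ and $\Phi_y(0)=0$. Then $y=0$, $\mu=2/(ns)$ is a solution, and $r\propto s^{-2/n}$.
\item $P=0$. Then $F$ has a double pole in $y$. After $y\to\ve y$ the system \eqref{ymu} is regular at $\ve=0$, where it has the solution $y=1$, $\mu=2/(ns)$. Again $r\propto s^{-2/n}$.
\item $Q=0$ and $\Phi_y=O(y^2)$. Now $y\to\ve y$ gives the limit
\[
\dot\mu=\mu\dot y/y-\tfrac n2\mu^2,\qquad \ddot y=\dot y^2/(2y)+Cy\mu^2
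\]
for some constant $C$. It has the solution $y=s^{1/\xi-1}$, $\mu=2/(n\xi s)$ whenever $\xi\neq0$ and $(1-\xi)(1-3\xi)=8C/n^2$. The two roots add up to $4/3$, so one has real part at least $2/3$. If this root is $1$, then $r\propto s^{-2/n}$. Otherwise $1/\xi$ is not an integer and $y$ branches.
\end{itemize}
Hence the form $d\log\Phi$ has poles at all four zeros of $P$, and its own zeros are simple and lie among the zeros of $Q$. Its poles are simple, and there are two more poles than zeros. Complex conjugation acts on the conic without fixed points and preserves the divisor of $\Phi^2$. So the poles form two or three conjugate pairs, with equal residues within each pair.

Each pair is cut out by a real plane $\ell_i\cdot\gamma=0$. Order the axes so that $a_1>a_2>a_3$. Then the zeros of $P$ correspond to $\ell_{1,2}=(\sqrt{a_1-a_2},0,\pm\sqrt{a_2-a_3})$.

With two pairs, $d\log\Phi$ is a multiple of $d\log(\ell_1\cdot\gamma/\ell_2\cdot\gamma)$. It vanishes where $(\ell_1\times\ell_2)\cdot\gamma=0$, that is, where $\gamma_2=0$. These points are not zeros of $Q$.

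With three pairs, the four zeros of $d\log\Phi$ are those of
\[
\alpha_1(\ell_2\cdot\gamma)\,(\ell_1\times\ell_3)\cdot\gamma+\alpha_2(\ell_1\cdot\gamma)\,(\ell_2\times\ell_3)\cdot\gamma ,
\]
where $\alpha_1,\alpha_2$ are the residues at the first two pairs. This quadratic form has equal coefficients of $\gamma_1^2$ and $\gamma_3^2$. Since $a_1\neq a_3$, it is not a non-zero multiple of $\gamma\cdot(\adj A)\gamma$ modulo $\gamma\cdot\gamma$. Both cases are contradictory, so $n\geq3$ is impossible.
\end{proof}

\section{The residue of the action}

We now know that $n\le2$. Give $M$ weight $1$ and $\gamma$ weight $w$. We can always take $w=1$, and when $B=0$ we can also take $w=2$. Split $H=H_2+H_1$ into its parts of weight $2$ and $1$.

A \emph{balance} is a triple $(t,M^0,\gamma^0)$ with $\gamma^0\neq0$ such that $(M^0/s,\gamma^0/s^w)$ solves the equations of $H_2$ with coefficients frozen at time $t$. Since $\gamma\cdot\gamma$ and $M\cdot\gamma$ are conserved, both vanish on a balance.

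\begin{lemma}\label{action}
If the top is unbranched, then
\[
\Theta=(\partial_tH_2+H_1)(M^0,\gamma^0,t)
\]
is constant along every holomorphic curve of balances.
\end{lemma}

\begin{proof}
We apply Poincar\'e's integral invariant to loops in complex time. Let $L=M\cdot\omega-H$. Consider a variation of a solution with $M\cdot\gamma=0$, $\gamma\neq0$ and $\gamma\cdot\delta\gamma=0$, and allow the Hamiltonian itself to vary by $\delta_0H$. Locally $\delta\gamma=\gamma\times\eta$, and $M\cdot\eta$ does not depend on the choice of $\eta$. Varying $\dot\gamma=\gamma\times\omega$ shows that $\delta\omega=\dot\eta+\omega\times\eta$ modulo $\gamma$. Therefore
\[
\delta L=M\cdot\delta\omega-\nabla U\cdot\delta\gamma-\delta_0H=\tfrac{d}{dt}(M\cdot\eta)-\delta_0H .
\]
If all the solutions close up along a loop, it follows that
\begin{equation}\label{var}
\delta\oint L\,dt=-\oint\delta_0H\,dt .
\end{equation}

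Let $\sigma$ parametrise the curve of balances. The substitution $t=t(\sigma)+\ve s$, $M\to M/\ve$, $\gamma\to\gamma/\ve^w$ gives the Hamiltonian $H_2+\ve H_1$, with coefficients taken at $t(\sigma)+\ve s$. Since $\gamma^0\ne0$, we can choose initial values at $s=1$, holomorphic in $(\ve,\sigma)$, which equal $(M^0,\gamma^0)$ at $\ve=0$ and satisfy $\gamma\cdot\gamma=\ve^{2w}$ and $M\cdot\gamma=0$. For small $\ve$ these solutions are holomorphic and single-valued near $|s|=1$. Let $W(\ve,\sigma)=\oint L\,ds$ be their action in the scaled system.

For $\ve\ne0$, the quotient $W/\ve$ is the action of a solution of the original top along a loop, which can be kept fixed when $\sigma$ changes slightly. The original Hamiltonian does not depend on $\sigma$, so $\partial_\sigma W=0$ by \eqref{var}.

At $\ve=0$ we have $\gamma\cdot\partial_\ve\gamma=0$. Hence \eqref{var} also gives
\[
\partial_\ve W(0,\sigma)=-\oint(s\,\partial_tH_2+H_1)\,ds=-2\pi i\,\Theta .
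\]
Thus $\Theta$ does not depend on $\sigma$.
\end{proof}

\begin{proof}[Proof that {\rm(i)} implies {\rm(iii)}]
Shrink $J$ so that the eigenvalue multiplicities of $A$ and $B$ are constant, and so that either $U=0$ or one case of Proposition~\ref{prop} holds throughout.

\emph{Distinct moments, $n\le1$.} Take $w=1$. Then $(m,\alpha m)$ is a balance for every $\alpha\neq0$ and each $m$ in \eqref{m}, with
\[
\Theta=\tfrac12m\cdot\dot Am+k\cdot m+\alpha\,\chi\cdot m .
\]
Independence of $\alpha$ gives $\chi=0$. Independence of $t$, for all four choices of signs, shows that $\sum\dot a_im_i^2$ and each $k_im_i$ are constant. This is (E1).

\emph{Distinct moments, $n=2$.} Here $w=1$ and $b_i=\nu I_i$ with $\nu\neq0$, so $\sum d_i=0$. For a parameter $\xi\neq0$ let
\[
r_i^2=1-\xi a_i,\qquad r_0^2=-\xi a_1a_2a_3/\nu,\qquad M_i^0=m_ir_jr_l,\qquad\gamma_i^0=m_ir_0r_i .
\]
From $(a_l-a_j)m_jm_l=-m_i$ we find
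\[
\gamma^0\times AM^0=-\gamma^0,\qquad (M^0\times AM^0)_i=-r_i^2M_i^0,\qquad(\gamma^0\times B\gamma^0)_i=-\xi a_iM_i^0 ,
\]
so this is a balance. The function $\Theta$ is a polynomial in $\xi$ plus $\sum_i m_i(k_ir_jr_l+\chi_ir_0r_i)$. The six radicals and $1$ are linearly independent over $\C(\xi)$, so $k=\chi=0$.

At $\xi=I_i$ the only non-zero components are given by $(M^0_i)^2=-I_i^2$ and $(\gamma^0_j)^2=-(\gamma^0_l)^2=I_i/(b_j-b_l)$. Hence
\[
2\Theta=\dot I_i+I_i\frac{\dot b_j-\dot b_l}{b_j-b_l}=\frac{\dot d_i}{b_j-b_l}.
\]
This is (C) with $\kappa=2\Theta$.

In the next three cases we use the time $d\tau=dt/I_1$. Then $a_1=a_2=1$, and $\chi$, $B$ stand for $I_1\chi$, $I_1B$. In cases (b) and (c) we take $w=2/n$. There the equations
\begin{equation}\label{bal}
\gamma^0\cdot\gamma^0=0,\qquad\gamma^0\cdot\nabla U_n(\gamma^0)=w,\qquad M^0=-\gamma^0\times\nabla U_n(\gamma^0)
\end{equation}
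define balances, because $AM^0=M^0$.

\emph{Case} (b). Choose the frame with $k_3=0$. Rotations about $e_3$ act on the balances, and $M^0$ is a non-zero vector orthogonal to $e_3$. For $n=1$ we have $\Theta=2\dot\chi_3/\chi_3+k\cdot M^0$, so $k=0$ and $\dot\chi_3/\chi_3$ is constant.

For $n=2$ we have $\gamma_3^0=\pm b^{-1/2}$ and $\Theta=\dot b/(2b)+k\cdot M^0+\chi\cdot\gamma^0$. Changing the sign of $\gamma^0$ fixes $M^0$, so $\chi\cdot\gamma^0$ and $\dot b/(2b)+k\cdot M^0$ are separately constant. Hence $k=0$ and $\chi_1=\chi_2=0$, and both $\dot b/b$ and $\chi_3^2/b$ are constant. In both cases we obtain (L).

\emph{Case} (c). Choose the frame with $k=0$, and take $B$ traceless. The curve \eqref{bal} is connected, since its completion is a double cover of the conic branched at four points. It is invariant under $\gamma^0\to-\gamma^0$, and on it $2\Theta=\gamma^0\cdot\dot B\gamma^0+2\chi\cdot\gamma^0$ equals a constant $\kappa$. So $\chi=0$ and $\dot B=\kappa B$. A constant rotation diagonalises $B$ and gives (C).

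\emph{Case} (d). Choose the frame with $k_3=0$, and take $w=2$. For every $\alpha\in\C$ there is the balance
\[
M^0_+=\alpha,\quad M^0_-=0,\quad M^0_3=-i,\qquad\gamma^0_+=2/\chi_-,\quad\gamma^0_-=\gamma^0_3=0,
\]
with $\Theta=\dot\chi_-/\chi_-+\frac12\alpha k_-$. So $k_-=0$ and $\dot\chi_-/\chi_-$ is constant. As $k$ and $\chi$ are real, this is (K).

\emph{Two equal moments, $U=0$.} Unless the top is in (L), we may assume $a_1=a_2\ne a_3$, $k_3=0$ and $k_+\neq0$. The equation for $\gamma$ is linear, so the closed system for $M$ is itself unbranched. In the time $d\tau=(a_3-a_1)dt$, with $k$ rescaled accordingly, it reads
\[
\dot M_\pm=\pm iM_3(k_\pm-M_\pm),\qquad\dot M_3=\tfrac i2(k_-M_+-k_+M_-).
\]
With $\beta_\pm=\dot k_\pm/k_\pm$ these equations imply
\[
\tfrac{d}{d\tau}\bigl[\tfrac12(\beta_--iM_3)^2-k\cdot M\bigr]=(\beta_--iM_3)\dot\beta_--\tfrac12(\beta_++\beta_-)k_+M_- .
\]
Substitute $\tau=\tau_0+\ve s$, $M_3\to M_3/\ve$, $M_+\to M_+/\ve^2$. The system is regular at $\ve=0$, where it has the solution $M_3=-2i/s$, $M_+=4/(k_-s^2)$, $M_-=k_-$. Integrating the last identity around $|s|=1$ gives $0=-4\pi i\dot\beta_-(\tau_0)+O(\ve)$. So $\beta_-$ is constant, which is (E2).
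\end{proof}

\section{The connection to $P_{III}$, $P_V$ and $P_{VI}$}

This section proves (ii) for the families (L) and (E). We use the theorem that, for all parameter values, every solution of $P_{III}$, $P_V$ or $P_{VI}$ is meromorphic on the universal cover of the complement of the fixed singularities \cite{GLS}. Solutions of $\dot z^2=f(z)$, with $f$ a polynomial of degree at most four, are meromorphic as well.

\subsection*{The family (L)}
Both $M_3$ and $\ell=M\cdot\gamma$ are conserved. A rotation about $e_3$ by the holomorphic angle $M_3\int(a_3-a_1)dt$ reduces to the case $I_3=I_1$. In the time $d\tau=dt/I_1$ the potential is $C_1e^{\kappa\tau}z+C_2e^{2\kappa\tau}z^2$, where $z=\gamma_3$.

Suppose that $z$ is not constant. If $\kappa\ne0$, then $(z+1)/(z-1)$ solves $P_V$ in the variable $e^{\kappa\tau}$ by \cite[Theorem 1]{Dul}. If $\kappa=0$, then $\dot z^2$ is a polynomial in $z$ of degree at most four. So $z$ is always meromorphic.

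The remaining equations are
\[
\dot\gamma_\pm=\pm i(zM_\pm-M_3\gamma_\pm),\qquad\dot M_\pm=\mp i\gamma_\pm\,\partial_zU .
\]
They are linear, so $\gamma_\pm$ and $M_\pm$ are holomorphic wherever $z$ is. They also give
\[
\frac{\dot\gamma_\pm}{\gamma_\pm}=\frac{\pm i(\ell z-M_3)-z\dot z}{1-z^2}.
\]
At a pole of $z$ this differs from $\dot z/z$ by a holomorphic function. Hence $\gamma_\pm$, and then $M_\pm$, are meromorphic.

\subsection*{The family (E1)}
The relation to $P_{VI}$ is due to \cite{LOZ}. We derive it in the form needed here. The four constants $\Theta=\frac12m\cdot\dot Am+k\cdot m$ equal $-Am\cdot(\dot m-m\times k)$, so they do not depend on the frame. Denote their sum by $2\kappa$.

By a complex rotation $R(t)$ move the directions of the four $m$ to $q_j=0,1,x(t)$ and $\infty$. For a given solution we can choose the labelling so that its initial value has the form \eqref{chart} with finite $q$. Now $P=v\cdot Av=h(t)\,q(q-1)(q-x)$, and $K=k\cdot v$ is quadratic in $q$. The vectors $m$ are $2v(q_j)/P'(q_j)$ and $-v''/h$. Therefore
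\[
K(q_j)=\dot q_j+\tfrac12\Theta_jP'(q_j),\qquad K''=-h\Theta_\infty .
\]
The first three equations determine $K$ by interpolation. The fourth then gives $\dot x=-\kappa h\,x(x-1)$. Since $\partial_q(v'\cdot Av')=P'''/3=2h$, we obtain, up to a function of $t$,
\[
H=\frac P2\left[p^2+\Bigl(\frac{\lambda+\Theta_0}{q}+\frac{\lambda+\Theta_1}{q-1}+\frac{\lambda+\Theta_x-2\kappa}{q-x}\Bigr)p\right]+h\lambda(\lambda-\Theta_\infty)\,q .
\]
For $\kappa\ne0$ take $x$ as time and $-p/(2\kappa)$ as momentum. This gives Okamoto's Hamiltonian for $P_{VI}$ \cite{Oka}, with the four exponents $(\lambda+\Theta_j)/(2\kappa)$. For $\kappa=0$ the system is autonomous in the time $\int h\,dt$, and $\dot q^2$ is a polynomial in $q$ of degree at most four.

Finally, $p$ is rational in $q$ and $\dot q$, unless $q\equiv q_j$, in which case $p$ solves a Riccati equation. So $M$ is meromorphic.

\subsection*{The family (E2)}
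Use the time $d\tau=(a_3-a_1)dt$. After a constant rotation, $k_+=2Ce^{\beta\tau}$ with $C>0$ and $\beta=\beta_1+i\beta_2$. Up to a function of $\tau$,
\[
H=-\tfrac12(qp+\lambda)^2+\tfrac12k_-(q^2p+2\lambda q)+\tfrac12k_+p .
\]
Since $k_\pm\neq0$, no solution stays at $q=0$ or $q=\infty$. Eliminating $p$ and putting $q=e^{i\beta_2\tau}y$ gives
\[
\frac{d^2\log y}{d\tau^2}=Ce^{\beta_1\tau}\Bigl((\lambda+\bar\beta)y+\frac{\lambda+\beta}{y}\Bigr)+C^2e^{2\beta_1\tau}\Bigl(y^2-\frac1{y^2}\Bigr).
\]
If $\beta_1\neq0$, this is $P_{III}$ in the variable $e^{\beta_1\tau}$. If $\beta_1=0$, then $\dot y^2$ is a quartic in $y$. Again $M$ is meromorphic.

\subsection*{The vector $\gamma$ in the family (E)}
The equation for $\gamma$ is linear, so only the poles of $M$ need attention. At such a pole choose a real unit vector $e$ for which $y=e\cdot M$ has a pole of the same order as $M$. Put $N=M\cdot M-y^2$. Then
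\[
\omega\times e=\alpha\,M\times e+\frac{\dot y}{N}(M-ye),\qquad\alpha=\frac{(\omega\times e)\cdot(M\times e)}{N}.
\]
The functions $\alpha$, $\dot y/N$, $N^{-1/2}$ and $yN^{-1/2}$ are holomorphic at the pole. Let $\ell=M\cdot\gamma$, $f_1=N^{-1/2}e\cdot\gamma$ and $f_2=N^{-1/2}e\cdot(M\times\gamma)$. Since $M\times\gamma$ solves the same linear equation as $\gamma$, we find
\[
\dot f_1=-\alpha f_2+\ell\dot yN^{-3/2},\qquad\dot f_2=\alpha(M\cdot M)f_1-\alpha\ell yN^{-1/2}.
\]
The coefficients are holomorphic, and hence so are $f_1$ and $f_2$. The vectors $M$, $e$, $e\times M$ have determinant $\pm N\not\equiv0$, so $\gamma$ is meromorphic.

\section{The Kowalevski and Clebsch tops}

We use the Lax matrices of the autonomous tops, from \cite{BRS} for (K) and from \cite{Per} for (C). The passage from an isospectral to an isomonodromic equation is standard \cite{JMU,Har}, as is the use of a Riemann--Hilbert problem to prove meromorphy \cite{Miw,FIKN}. We give the argument in full because in case (K) the leading matrices have repeated eigenvalues.

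We need the analytic Fredholm theorem in the following form, see \cite{Zho} and \cite[Chapter 3]{FIKN}. Consider a matrix Riemann--Hilbert problem, normalised at infinity, on a circle with finitely many rays attached. Suppose that the jumps are invertible and piecewise analytic, are consistent at the junctions, and tend to the identity exponentially along the rays. Suppose also that they depend holomorphically on a parameter in a connected domain, with locally uniform decay. If there is an invertible solution for one value of the parameter, then the solution is meromorphic in the parameter on the whole domain.

Let $u,b,l,\Omega,S$ be matrix functions of time with
\begin{equation}\label{mat}
[u,b]=0,\quad\dot u=\kappa b,\quad[u,\Omega]=[b,l],\quad\dot l=[\Omega,l]+[b,S],\quad\dot S=[\Omega,S].
\end{equation}
Then $\Lambda=\z u+l+S/\z$ and $V=\z b+\Omega$ satisfy $\dot\Lambda-\kappa\z\partial_\z V=[V,\Lambda]$.

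Let $X$ solve $\dot X=VX$ with $X=1$ at the initial time, and let $\Lambda_0$ be the initial value of $\Lambda$. The matrix $X$ is entire and invertible in $\z$. The expression $\kappa\z\partial_\z X-\Lambda X$ solves the same linear equation as $X$, so
\begin{equation}\label{X}
\kappa\z\,\partial_\z X=\Lambda X-X\Lambda_0 .
\end{equation}
In each case we show that $R=X|_{\z=0}$, which satisfies $\dot R=\Omega R$, is meromorphic.

\subsection*{The family (K)}
Use the time $d\tau=dt/I_1$, with $\tau=0$ at the initial point, and write $\beta=\kappa+i\beta_2$. Then $\omega=M+M_3e_3$ and $\chi=e^{\kappa\tau}\exp(\beta_2\tau\hat e_3)\chi(0)$. Put
\[
T=\exp\Bigl(\hat e_3\int_0^\tau M_3\,d\tau\Bigr),\quad\tilde M=TM,\quad\tilde\gamma=T\gamma,\quad f=e^{-\kappa\tau}T\chi,\quad\mu=M_3+\beta_2 .
\]
The equations of motion become
\[
\dot{\tilde\gamma}=\tilde\gamma\times\tilde M,\qquad\dot{\tilde M}=e^{\kappa\tau}\tilde\gamma\times f,\qquad\dot f=\mu\,e_3\times f,\qquad\dot\mu=e^{\kappa\tau}(\tilde\gamma\times f)_3 .
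\]
Let $\Pi=\diag(1,1,0)$, so that $\Pi f=f$. By the identity $\widehat{x\times y}=yx^T-xy^T$, these equations give \eqref{mat} for
\[
u=b=-e^{\kappa\tau}\begin{pmatrix}0&\Pi\\\Pi&0\end{pmatrix},\qquad
l=\Omega=\begin{pmatrix}-\hat{\tilde M}&0\\0&\mu\hat e_3\end{pmatrix},\qquad
S=\begin{pmatrix}0&\tilde\gamma f^T\\f\tilde\gamma^T&0\end{pmatrix}.
\]
Matrix equations of this type also arise as non-abelian analogues of $P_{III}$, see \cite{AK}.

Define $\mathcal G(\z,\tau)$ by the linear equation
\[
\partial_\tau\mathcal G=\mathcal G\,\Lambda_0(\z e^{-\kappa\tau}),\qquad\mathcal G(\z,0)=1 .
\]
It depends only on the initial values, and it is holomorphic and invertible for all $\z\ne0$ and all $\tau\in\C$. For small $\tau$ put $Y=X(\z e^{-\kappa\tau},\tau)\,\mathcal G^{-1}$. From \eqref{X} and $V-\Lambda=-S/\z$ we get
\[
\partial_\tau Y=-\z^{-1}e^{\kappa\tau}S\,Y,\qquad Y|_{\tau=0}=1 .
\]
So $Y$ is entire and invertible in $1/\z$, with $Y(\infty)=1$.

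Thus $X(\z e^{-\kappa\tau},\tau)$ inside the unit circle and $Y$ outside solve the Riemann--Hilbert problem with jump $\mathcal G$. It follows that $R$ extends meromorphically to all $\tau\in\C$. The upper block of $R$ determines $\tilde\gamma$ and $\tilde M$, and the lower block is $T\exp(\beta_2\tau\hat e_3)$. Hence $M$ and $\gamma$ are meromorphic in the whole $\tau$-plane. This also completes the proof of Theorem~\ref{heavy}.

\subsection*{The family (C)}
The two conditions on the $d_i$ say that there is a real diagonal matrix $u(t)$ with $u_j-u_l=d_i$ and $\dot u=\kappa B$. The equations of motion then give \eqref{mat} with
\[
b=B,\qquad l=-\hat M,\qquad\Omega=-\hat\omega,\qquad S=-\gamma\gamma^T .
\]
The $d_i$ do not vanish on $J$, so we can choose $D$ such that the $u_i$ have distinct real parts throughout $D$. Let $t_0\in D$ be the initial time. Since $\gamma=R\gamma(t_0)$ and $\hat\omega=-\dot RR^{-1}$, it suffices to show that $R$ is meromorphic in $D$.

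First let $\kappa=0$. Then $u$ is constant and $\Lambda=X\Lambda_0X^{-1}$. Let $\varphi_t$ be the polynomial of degree at most two with $\varphi_t(u_i)=b_i(t)$. Expanding in $1/\z$ gives $\z\varphi_t(\Lambda/\z)=V+O(1/\z)$. Put
\[
\mathcal G=\exp\int_{t_0}^t\z\,\varphi_{t'}(\Lambda_0/\z)\,dt',\qquad Y=X\mathcal G^{-1}.
\]
Then $\dot Y=(V-\z\varphi_t(\Lambda/\z))Y$, so $Y$ is entire and invertible in $1/\z$ with $Y(\infty)=1$. The jump $\mathcal G$ is holomorphic for all $t\in D$, and we conclude as before.

Now let $\kappa\ne0$. The system $\kappa\z\partial_\z\Psi=\Lambda\Psi$ has an irregular singularity of rank one at infinity. Its leading eigenvalues $u_i/\kappa$ have distinct real parts, and $l$ has zero diagonal. By the classical theory of such points \cite{JMU,FIKN}, there are unique solutions $\Psi_\pm$, holomorphic in $t$ near $t_0$, with
\[
\Psi_\pm\sim(1+T_1/\z+\cdots)\,e^{\z u/\kappa}
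\]
in the closed upper and lower half planes.

The matrix $Z=\Psi_\pm^{-1}(\dot\Psi_\pm-V\Psi_\pm)$ does not depend on $\z$. Moreover $e^{\z u/\kappa}Ze^{-\z u/\kappa}$ tends to $[T_1,b]-\Omega$ along both real half lines. Boundedness forces $Z$ to be diagonal, and the limit has zero diagonal, so $Z=0$. Hence $\Psi_\pm(\z,t)=X\Psi_\pm(\z,t_0)$.

Let $Y=X$ for $|\z|<1$, and $Y=\Psi_\pm e^{-\z u/\kappa}$ in the upper and lower parts of $|\z|>1$. The jumps of $Y$ are quotients of the three matrices
\[
1,\qquad\Psi_+(\z,t_0)e^{-\z u(t)/\kappa},\qquad\Psi_-(\z,t_0)e^{-\z u(t)/\kappa}.
\]
They are therefore holomorphic, invertible and consistent at $\z=\pm1$ for all $t\in D$. On each of the two real rays the jump is a constant triangular Stokes matrix conjugated by $e^{\z u(t)/\kappa}$. It tends to the identity exponentially for all $t\in D$, because the order of the real parts of the $u_i$ does not change. So $R=Y(0,t)$ is meromorphic in $D$. This completes the proof of Theorem~\ref{main}. \qed

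\begin{thebibliography}{FIKN06}

\bibitem[AK22]{AK} V.~E. Adler and M.~P. Kolesnikov, \emph{Non-Abelian Toda lattice and analogs of Painlev\'e III equation}, arXiv:2203.09977.

\bibitem[BRS89]{BRS} A.~I. Bobenko, A.~G. Reyman and M.~A. Semenov-Tian-Shansky, \emph{The Kowalewski top 99 years later: a Lax pair, generalizations and explicit solutions}, Comm. Math. Phys. 122 (1989), 321--354.

\bibitem[Bur23]{Bur} A.~A. Burov, \emph{Motion of a variable body with a fixed point in a time-dependent force field} (Russian), Prikl. Mat. Mekh. 87 (2023), 984--994.

\bibitem[Dul23]{Dul} H.~R. Dullin, \emph{The Lagrange top and the fifth Painlev\'e equation}, arXiv preprint, October 2023.

\bibitem[FIKN06]{FIKN} A.~S. Fokas, A.~R. Its, A.~A. Kapaev and V.~Yu. Novokshenov, \emph{Painlev\'e Transcendents: The Riemann--Hilbert Approach}, Amer. Math. Soc., 2006.

\bibitem[Gav92]{Gav} L. Gavrilov, \emph{Non-integrability of the equations of heavy gyrostat}, Compositio Math. 82 (1992), 275--291.

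\bibitem[GLS02]{GLS} V.~I. Gromak, I. Laine and S. Shimomura, \emph{Painlev\'e Differential Equations in the Complex Plane}, de Gruyter, 2002.

\bibitem[Har94]{Har} J. Harnad, \emph{Dual isomonodromic deformations and moment maps to loop algebras}, Comm. Math. Phys. 166 (1994), 337--365.

\bibitem[JMU81]{JMU} M. Jimbo, T. Miwa and K. Ueno, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I}, Physica D 2 (1981), 306--352.

\bibitem[Kow89]{Kow} S. Kowalevski, \emph{Sur le probl\`eme de la rotation d'un corps solide autour d'un point fixe}, Acta Math. 12 (1889), 177--232.

\bibitem[Koz96]{Koz} V.~V. Kozlov, \emph{Symmetries, Topology and Resonances in Hamiltonian Mechanics}, Springer, 1996.

\bibitem[LOZ06]{LOZ} A.~M. Levin, M.~A. Olshanetsky and A.~V. Zotov, \emph{Painlev\'e VI, rigid tops and reflection equation}, Comm. Math. Phys. 268 (2006), 67--103.

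\bibitem[Lya94]{Lya} A.~M. Lyapunov, \emph{On a property of the differential equations of the problem of motion of a heavy rigid body with a fixed point} (Russian), Soobshch. Kharkov. Mat. Obshch. (2) 4 (1894), 123--140.

\bibitem[MP05]{MP} A.~J. Maciejewski and M. Przybylska, \emph{Darboux points and integrability of Hamiltonian systems with homogeneous polynomial potential}, J. Math. Phys. 46 (2005), 062901.

\bibitem[Miw81]{Miw} T. Miwa, \emph{Painlev\'e property of monodromy preserving deformation equations and the analyticity of $\tau$ functions}, Publ. Res. Inst. Math. Sci. 17 (1981), 703--721.

\bibitem[Oka87]{Oka} K. Okamoto, \emph{Studies on the Painlev\'e equations I. Sixth Painlev\'e equation}, Ann. Mat. Pura Appl. 146 (1987), 337--381.

\bibitem[Per81]{Per} A.~M. Perelomov, \emph{Some remarks on the integrability of the equations of motion of a rigid body in an ideal fluid}, Funct. Anal. Appl. 15 (1981), 144--146.

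\bibitem[Zho89]{Zho} X. Zhou, \emph{The Riemann--Hilbert problem and inverse scattering}, SIAM J. Math. Anal. 20 (1989), 966--986.

\end{thebibliography}
\end{document}
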